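\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\tr}[3]{\langle #1;\,#2,\,#3\rangle}
\DeclareMathOperator{\clip}{\mathsf{clip}}
\DeclareMathOperator{\opp}{\mathsf{opp}}
\DeclareMathOperator{\adj}{\mathsf{adj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{RLE edit distance without turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Clifford, Gawrychowski,
Kociumaka, Martin and Uzna\'nski that the edit distance between run-length encoded
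strings with $m$ and $n$ runs can be found in $\Oh(mn\log(mn))$ time. Each side of a
block of the dynamic programming table is described as the minimum of a sorted list of
convex functions, and this minimum is never constructed. A block cuts its input at one
place and adds one function. No amortisation is needed: every block takes
$\Oh(\log(mn))$ time in the worst case.
\end{abstract}

\section{Introduction}

The edit distance between strings $X$ and $Y$ is the least number of insertions,
deletions and substitutions of single symbols that turn $X$ into $Y$. For strings of
lengths $M$ and $N$, dynamic programming finds it in $\Oh(MN)$ time~\cite{WF}, and the
strong exponential time hypothesis rules out a strongly subquadratic
algorithm~\cite{BI,BK}.

One can do better when the strings have few runs. Run-length encoding (RLE) writes each
maximal run of a symbol as that symbol with an exponent, so that \texttt{aabbbbba}
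becomes $\texttt{a}^2\texttt{b}^5\texttt{a}^1$. Let $X$ have $m$ runs and let $Y$ have
$n$. Bunke and Csirik began the study of edit distance on such inputs in
1993~\cite{BC93}, and algorithms taking $\Oh(Nm+Mn)$ time followed~\cite{BC95,ALM,MNU}.
Chen and Chao removed the dependence on $M$ and $N$ with an $\Oh(mn^2)$ bound for
$m\le n$~\cite{CC}. In 2019 Clifford, Gawrychowski, Kociumaka, Martin and
Uzna\'nski~\cite{CGKMU} reached $\Oh(mn\log(mn))$, a bound known since 1999 for the
longest common subsequence~\cite{ALS}. Their framework has since been adapted to dynamic
time warping~\cite{BGMW}, but we know of no other proof of their theorem.

In this paper we give a simpler one. It relies only on the edit distance recurrence and
on textbook balanced trees.

\begin{theorem}\label{thm:main}
The edit distance between two RLE strings with $m$ and $n$ runs can be computed
deterministically in $\Oh(mn\log(mn))$ time.
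\end{theorem}

As usual, arithmetic on $\Oh(\log(M+N))$-bit integers and equality tests on symbols take
constant time. We assume that both strings are non-empty and read $\log x$ as
$\max(1,\log_2x)$.

\section{Previous Work and Preliminaries}\label{sec:prelim}

Let $\ED(I,J)$ be the edit distance between the prefixes of $X$ and $Y$ of lengths $I$
and $J$, so that $\ED(I,0)=I$ and $\ED(0,J)=J$. Following Bunke and Csirik~\cite{BC93},
we cut this table into $mn$ \emph{blocks}, one for each pair of runs. The block of a run
$a^h$ of $X$ and a run $b^w$ of $Y$ has local coordinates
$(i,j)\in\{0,\dots,h\}\times\{0,\dots,w\}$. Its \emph{top} ($i=0$) and \emph{left}
($j=0$) sides form its \emph{input border}. Its \emph{bottom} ($i=h$) and \emph{right}
($j=w$) sides form its \emph{output border}. Neighbouring blocks share a side.
Horizontal sides are parametrised by $j$ and vertical sides by $i$.

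We put $\delta=0$ for a \emph{match} block ($a=b$) and $\delta=1$ for a \emph{mismatch}
block ($a\ne b$). A function $F$ on the block is a \emph{solution} if
\begin{equation}\label{eq:rec}
F(i,j)=\min\bigl(F(i-1,j-1)+\delta,\ F(i-1,j)+1,\ F(i,j-1)+1\bigr)
\qquad\text{for all } i,j\ge1 .
\end{equation}
Let $D$ be the restriction of $\ED$ to the block. The classic recurrence~\cite{WF} says
that $D$ is a solution. Appending one symbol raises the edit distance by at most one, so
we also have $D(i,0)\le D(0,0)+i$ and $D(0,j)\le D(0,0)+j$.

\begin{observation}\label{obs:min}
If $F_1,\dots,F_K$ are solutions and $\min_tF_t=D$ on the input border, then
$\min_tF_t=D$ on the whole block.
\end{observation}
\begin{proof}
Taking the minimum of \eqref{eq:rec} over $t$ shows that $\min_tF_t$ is a solution. By
induction on $i+j$, a solution is determined by its values on the input border.
\end{proof}

Chen and Chao~\cite{CC} store each side as a piecewise linear function, listing the
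\emph{turning points} at which its gradient changes. They cross a mismatch block by
taking sliding window minima of the two input sides and then merging the results, using
a lemma that the two results cross only once. Clifford et al.~\cite{CGKMU} take over
these formulas and this lemma, and keep the turning points in lazily updated balanced
trees. Their main difficulty is that a sliding window minimum moves different turning
points at different speeds, so that segments shrink and vanish. To deal with this they
distinguish twelve types of turning points and endpoints, allow half-integer coordinates
and segments of length zero, maintain the time at which each segment collapses, reconcile
three kinds of deferred update, and pay for deletions with a potential function.

We keep their plan of passing lazily updated trees from block to block, but we change
what the trees contain. A side will be the minimum of a list of simple convex functions.
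By Observation~\ref{obs:min}, each of these can cross a block independently of the
others. A function that becomes redundant does no harm, so we make no attempt to detect
it, and all the machinery just listed becomes unnecessary.

Sending every function to both output sides would make the lists grow exponentially. We
prevent this by sending only one function both ways, namely one that is best at the
bottom right corner. This rule is an analogue of the ``one angle, one split'' rule of
Chen and Han for shortest paths on a polyhedron~\cite{CH}. It is justified by a standard
Monge-type inequality, Lemma~\ref{lem:dom} below.

\section{Efficient Manipulation of Lists of Troughs}\label{sec:ds}

This section introduces our convex functions and the data structure that stores them.

\subsection{Troughs}

For integers $y$ and $\ell\le r$, the \emph{trough} $\tr y\ell r$ is the function
\[
x\ \mapsto\ y+\max(\ell-x,\ 0,\ x-r).
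\]
It equals $y$ on its \emph{floor} $[\ell,r]$ and rises with unit slope on either side.
We write $[\ell,r]\preceq[\ell',r']$ if $\ell\le\ell'$ and $r\le r'$, and we compare
troughs by their floors, ignoring $y$. A list of troughs is \emph{increasing} if
$f_1\preceq f_2\preceq\cdots$, \emph{decreasing} if $f_1\succeq f_2\succeq\cdots$, and
\emph{sorted} in either case.

\begin{lemma}\label{lem:dom}
If $f\preceq g$ and $f(s)\le g(s)$, then $f(x)\le g(x)$ for all $x\le s$.
\end{lemma}
\begin{proof}
Let $f=\tr y\ell r$ and $g=\tr{y'}{\ell'}{r'}$, and write $z^+=\max(z,0)$. Then
\[
g(x)-f(x)=(y'-y)+\bigl[(\ell'-x)^+-(\ell-x)^+\bigr]+\bigl[(x-r')^+-(x-r)^+\bigr].
\]
Both square brackets are non-increasing in $x$, because $\ell\le\ell'$ and $r\le r'$.
\end{proof}

To confine a floor to a side of length $s$, we define
\[
\clip_s\tr y\ell r=\tr{y+(\ell-s)^+}{\min(\ell,s)}{\min(r,s)} .
\]
Clipping preserves $\preceq$ and does not change the value at any $x\le s$.

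\subsection{Basic Operations}

We store the trough $\tr y\ell r$ as the triple
$(\alpha,\beta,\gamma)=(y+\ell,\ y,\ y-r)$, so that its value at $x$ is
$\max(\alpha-x,\ \beta,\ \gamma+x)$.

A \emph{copy map} is a map on triples in which each output coordinate is a fixed input
coordinate plus a constant. An example is
$(\alpha,\beta,\gamma)\mapsto(\gamma+5,\gamma+5,\beta)$. Copy maps have constant-size
descriptions and are closed under composition. They also commute with taking the
coordinatewise minimum of a set of triples.

\begin{lemma}\label{lem:tree}
Lists of at most $K$ troughs can be stored so that each of the following operations takes
$\Oh(\log K)$ time in the worst case:
\begin{itemize}
\item \textsf{create} a one-element list, \textsf{join} two lists, or \textsf{split} a
list at a given position;
\item \textsf{apply} a copy map to every entry of a list;
\item \textsf{find} an entry with the smallest $\alpha$, $\beta$ or $\gamma$, together
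with its position;
\item \textsf{search} a sorted list for the boundary between the entries with $\ell\le s$
and those with $\ell>s$, or likewise for $r$.
\end{itemize}
\end{lemma}
\begin{proof}
We keep the entries in the leaves of a 2--3 tree. Such trees can be joined and split by
visiting $\Oh(\log K)$ nodes, each reached from the root of its
tree~\cite[Section~4.12]{AHU}. Every node stores the number of entries below it, their
coordinatewise minimum, the last of them, and a pending copy map that is still to be
applied to its children.

To \textsf{apply} a copy map at a node, we apply it to the stored minimum and last entry
and compose it with the pending map. This takes constant time, and it is correct because
copy maps commute with coordinatewise minima. Before any operation accesses the children
of a node, it applies the pending map to them and resets that map to the identity. When
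the subtree of a node changes, we recompute the node's fields from its children. Finally,
\textsf{find} descends from the root guided by the minima, and \textsf{search} descends
guided by the last entries, using $\ell=\alpha-\beta$ and $r=\beta-\gamma$.
\end{proof}

\subsection{Evaluation and Clipping}

\begin{lemma}\label{lem:clip}
Given a sorted list of at most $K$ troughs and an integer $s$, in $\Oh(\log K)$ time we
can find an entry $f$ minimising $f(s)$, together with its position. In the same time we
can apply $\clip_s$ to every entry.
\end{lemma}
\begin{proof}
Two searches split the list into three contiguous, possibly empty, parts:
\[
\begin{array}{c|c|c}
\text{part} & f(s) & \clip_s f\\ \hline
r\le s & \gamma+s & (\alpha,\ \beta,\ \gamma)\\
\ell\le s<r & \beta & (\alpha,\ \beta,\ \beta-s)\\
s<\ell & \alpha-s & (\alpha,\ \alpha-s,\ \alpha-2s)
\end{array}
\]
Within each part, minimising $f(s)$ is one \textsf{find} and clipping is one
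\textsf{apply}. Afterwards we \textsf{join} the parts again.
\end{proof}

\section{An \texorpdfstring{$\Oh(mn\log(mn))$}{O(mn log(mn))} time RLE Edit Distance Algorithm}

We visit the blocks row by row, from left to right, and describe each side as follows.

\begin{definition}\label{def:rep}
A list of troughs \emph{represents} a side of length $s$ if
\begin{enumerate}
\item[(a)] all its floors lie in $[0,s]$,
\item[(b)] it is increasing if the side is horizontal, and decreasing if the side is
vertical, and
\item[(c)] its pointwise minimum on $\{0,\dots,s\}$ equals $\ED$ along the side.
\end{enumerate}
\end{definition}

A side in row $0$ or column $0$ of the table has values $y,y+1,y+2,\dots$, where $y$ is
its starting position. It is therefore represented by the single trough $\tr y00$.

We first carry one trough across a block. For a trough $f=\tr y\ell r$ on the top side,
with $0\le\ell\le r\le w$, we define its \emph{extension} to the block by
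\[
F(i,j)=\begin{cases}
f(j-i) & \text{in a match block},\\
y+\max(\ell+i-j,\ i,\ j-r) & \text{in a mismatch block}.
\end{cases}
\]
Table~\ref{tab:maps} defines two further troughs, $\opp f$ and $\adj f$. They describe
$F$ on the output sides opposite and adjacent to the side of $f$.

\begin{table}[ht]
\[
\begin{array}{ll|l|l}
 & & \text{as a trough} & \text{as a triple}\\ \hline
\text{match} & \opp f & \tr{y}{\ell+h}{r+h} & (\alpha+h,\ \beta,\ \gamma-h)\\
 & \adj f & \tr{y}{w-r}{w-\ell} & (\gamma+w,\ \beta,\ \alpha-w)\\ \hline
\text{mismatch} & \opp f & \tr{y+h}{\ell}{r+h} & (\alpha+h,\ \beta+h,\ \gamma)\\
 & \adj f & \tr{y+w-r}{0}{w-r} & (\gamma+w,\ \gamma+w,\ \beta)
\end{array}
\]
\caption{The images of a trough $f=\tr y\ell r$ on the top side, stored as
$(\alpha,\beta,\gamma)$. All four maps are copy maps. Note that $\opp$ preserves
$\preceq$ and $\adj$ reverses it.}\label{tab:maps}
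\end{table}

\begin{lemma}\label{lem:ext}
The extension $F$ is a solution, and on the four sides of the block
\[
F(0,j)=f(j),\qquad F(i,0)=f(0)+i,\qquad F(h,j)=(\opp f)(j),\qquad F(i,w)=(\adj f)(i).
\]
\end{lemma}
\begin{proof}
The four identities follow by substitution, using $0\le\ell\le r\le w$. In particular,
the right side of a mismatch block has $F(i,w)=y+\max(i,w-r)$, since $\ell+i-w\le i$.

It remains to check \eqref{eq:rec} for $i,j\ge1$. In a match block, the first term of the
minimum equals $F(i,j)$. The other two are no smaller, because $f$ changes by at most one
between consecutive integers.

In a mismatch block, each of $\ell+i-j$, $i$ and $j-r$ grows by at most one in a
diagonal, vertical or horizontal step. Hence $F(i,j)$ is at most the right-hand side of
\eqref{eq:rec}, and we must find a step that attains equality.
\begin{itemize}
\item If $j\le\ell$, then $j-r\le0$. So $F(i,j)=y+\ell+i-j=F(i-1,j)+1$.
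\item If $j>\ell$, then $\ell+i-j\le i-1$. So $F(i,j)=y+\max(i,j-r)=F(i-1,j-1)+1$.
\qedhere
\end{itemize}
\end{proof}

The recurrence is symmetric in $i$ and $j$. For a trough on the left side we therefore
define the extension, $\opp$ and $\adj$ by exchanging $i$ with $j$ and $h$ with $w$.
Lemma~\ref{lem:ext} then holds in transposed form, with $\opp f$ on the right side and
$\adj f$ on the bottom side. Algorithm~\ref{alg:block} is the complete procedure for a
block of either kind.

\begin{algorithm}[ht]
let $f_1,\dots,f_K$ be the list of the left side followed by the list of the top side\;
write $(b_t,c_t)$ for $(\adj f_t,\opp f_t)$ if $f_t$ is from the left side, and for
$(\opp f_t,\adj f_t)$ otherwise\;
choose $k$ minimising the corner value $b_k(w)=c_k(h)$\;
give the list $\clip_wb_1,\dots,\clip_wb_k$ to the bottom side\;
give the list $\clip_hc_k,\dots,\clip_hc_K$ to the right side\;
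\caption{Compute the output border of a block from its input border}\label{alg:block}
\end{algorithm}

\begin{lemma}\label{lem:block}
If the input lists of Algorithm~\ref{alg:block} represent the left and top sides, then
its output lists represent the bottom and right sides, and $D(h,w)=b_k(w)$.
\end{lemma}
\begin{proof}
Let $F_t$ be the extension of $f_t$. By Lemma~\ref{lem:ext} it equals $b_t$ on the bottom
side and $c_t$ on the right side.

\emph{Values.} On the top side, the extensions of the top list have minimum $D$. An
extension from the left list cannot lower this minimum, since
\[
F_t(0,j)=f_t(0)+j\ \ge\ D(0,0)+j\ \ge\ D(0,j).
\]
The same holds symmetrically on the left side. By Observation~\ref{obs:min},
$D=\min_tF_t$ on the whole block. Thus $D(h,j)=\min_tb_t(j)$ and $D(i,w)=\min_tc_t(i)$,
and in particular $D(h,w)=b_k(w)$.

\emph{Order.} We claim that $b_1\preceq\dots\preceq b_K$. The left list is decreasing and
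$\adj$ reverses the order, while the top list is increasing and $\opp$ preserves the
order. So it is enough to compare the image of a left trough with floor $[\ell,r]$ and
the image of a top trough with floor $[\ell',r']$. Their floors satisfy
\begin{align*}
[h-r,\ h-\ell]&\preceq[h,h]\preceq[\ell'+h,\ r'+h] &&\text{in a match block},\\
[0,\ h-r]&\preceq[0,h]\preceq[\ell',\ r'+h] &&\text{in a mismatch block}.
\end{align*}
This proves the claim. Transposing the block reverses the list $f_1,\dots,f_K$, so the
same argument gives $c_1\succeq\dots\succeq c_K$.

\emph{The cut.} For $t>k$ we have $b_k\preceq b_t$ and $b_k(w)\le b_t(w)$. By
Lemma~\ref{lem:dom}, $b_k\le b_t$ along the whole bottom side, so $b_t$ can be dropped.
For $t<k$ we have $c_k\preceq c_t$ and $c_k(h)\le c_t(h)$, so $c_t$ can be dropped from
the right side. Clipping keeps the order and the values on each side, which gives (b) and
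(c) of Definition~\ref{def:rep}. It also gives (a), because no floor in
Table~\ref{tab:maps} extends below $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We create the $m+n$ initial lists and run Algorithm~\ref{alg:block} on every block. By
Lemma~\ref{lem:block} and induction, the corner value chosen in the last block is
$\ED(M,N)$.

Each list is consumed by at most one block, and a block that consumes $K$ troughs
produces $k+(K-k+1)=K+1$. Hence there are never more than $mn+m+n$ troughs in total, and
each operation of Section~\ref{sec:ds} takes $\Oh(\log(mn))$ time.

A block needs only a constant number of these operations. Line~2 is just notation. For
line~3, the corner value is $(\opp f_t)(h)$ in the left list and $(\opp f_t)(w)$ in the
top list. We \textsf{apply} $\opp$ to each list, find its best entry by
Lemma~\ref{lem:clip}, and undo $\opp$, which is a translation of the triples. The better
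of the two entries is $f_k$. For lines~4 and~5, we \textsf{split} the list containing
$f_k$ at that entry and \textsf{create} a second copy of $f_k$, so that both parts have
one. We now hold three lists, each coming from one input side and bound for one output
side. We \textsf{apply} $\opp$ or $\adj$ to each as appropriate and \textsf{join} the two
that are bound for the same side. Both resulting lists are sorted, so
Lemma~\ref{lem:clip} clips them.

Finally, every stored number is a sum of $\Oh(mn)$ integers of absolute value $\Oh(M+N)$.
As $mn\le MN$, it has $\Oh(\log(M+N))$ bits. Each of the $mn$ blocks therefore takes
$\Oh(\log(mn))$ time in the worst case, and the total is $\Oh(mn\log(mn))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHU} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{ALS} A.~Apostolico, G.~M. Landau and S.~Skiena.
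Matching for run-length encoded strings. \emph{J. Complexity}, 15(1):4--16, 1999.

\bibitem{ALM} O.~Arbell, G.~M. Landau and J.~S.~B. Mitchell.
Edit distance of run-length encoded strings.
\emph{Inf. Process. Lett.}, 83(6):307--314, 2002.

\bibitem{BI} A.~Backurs and P.~Indyk.
Edit distance cannot be computed in strongly subquadratic time (unless SETH is false).
In \emph{STOC}, pages 51--58, 2015.

\bibitem{BGMW} I.~Boneh, S.~Golan, S.~Mozes and O.~Weimann.
Near-optimal dynamic time warping on run-length encoded strings. arXiv:2302.06252, 2023.

\bibitem{BK} K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{FOCS}, pages 79--97, 2015.

\bibitem{BC93} H.~Bunke and J.~Csirik.
An algorithm for matching run-length coded strings.
\emph{Computing}, 50(4):297--314, 1993.

\bibitem{BC95} H.~Bunke and J.~Csirik.
An improved algorithm for computing the edit distance of run-length coded strings.
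\emph{Inf. Process. Lett.}, 54(2):93--96, 1995.

\bibitem{CH} J.~Chen and Y.~Han.
Shortest paths on a polyhedron, Part I: Computing shortest paths.
\emph{Int. J. Comput. Geom. Appl.}, 6(2):127--144, 1996.

\bibitem{CC} K.-Y. Chen and K.-M. Chao.
A fully compressed algorithm for computing the edit distance of run-length encoded
strings. \emph{Algorithmica}, 65(2):354--370, 2013.

\bibitem{CGKMU} R.~Clifford, P.~Gawrychowski, T.~Kociumaka, D.~P. Martin and
P.~Uzna\'nski. RLE edit distance in near optimal time.
In \emph{MFCS}, LIPIcs 138, pages 66:1--66:13, 2019. arXiv:1905.01254.

\bibitem{MNU} V.~M\"akinen, G.~Navarro and E.~Ukkonen.
Approximate matching of run-length compressed strings.
\emph{Algorithmica}, 35(4):347--369, 2003.

\bibitem{WF} R.~A. Wagner and M.~J. Fischer.
The string-to-string correction problem. \emph{J. ACM}, 21(1):168--173, 1974.

\end{thebibliography}
\end{document}
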